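\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}[lemma]{Definition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}

\newcommand{\set}[1]{\{#1\}}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\smt}{\mathrm{smt}}
\newcommand{\lo}{\mathrm{lo}}
\newcommand{\hi}{\mathrm{hi}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\In}{\mathrm{In}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}

\begin{document}
\title{Exact algorithms for survivable-network design\\ with terminals on few faces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  Suppose we are given a graph with edge costs, a set of terminals, and a
  {\em requirement} $r(u,v)$ for each pair of terminals. We must buy edges,
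  as many copies of each as we like, so that each pair $u,v$ is joined by
  $r(u,v)$ edge-disjoint paths, and we wish to pay as little as possible.
  The simplest case is the Steiner tree problem. It has long been known to
  be tractable when there are few terminals, and when the graph is planar
  and the terminals lie on few faces.

  We extend both results to general requirements. For planar graphs with
  terminals on any fixed number of faces, we find an optimal solution in
  time polynomial in the size of the graph and the largest requirement. To
  our knowledge, this was open even for two faces and requirements at most
  two.

  In two cases we can allow the requirements to be written in binary. For
  $t$ terminals on one face, we use $O(t^4n+t^3n\log n)$ operations. For $t$
  terminals in an arbitrary graph, the running time is $2^{O(t^3)}$ times a
  polynomial in the length of the input.
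\end{abstract}

\section{Introduction}

Two sites of a network stay connected after any $k-1$ link failures exactly
when $k$ edge-disjoint routes join them. The task of building the cheapest
network with prescribed numbers of such routes goes back to the work of Gomory
and Hu on network synthesis~\cite{GH61}. An instance of the {\em
survivable-network design} problem consists of an undirected graph $G=(V,E)$
with nonnegative edge costs $c$, a set $Q\subseteq V$ of {\em terminals}, and
a nonnegative integer {\em requirement} $r(u,v)$ for each pair of terminals. A
solution must contain $r(u,v)$ edge-disjoint $u$-to-$v$ paths for every pair.
We write $n=|V|$ and $t=|Q|$, and we denote the largest requirement by $R$.

Throughout, we work with the {\em relaxed} version, in which an edge can be
bought several times and is paid for each time. The version that allows only
one copy of each edge is called {\em strict}. Both include the Steiner tree and
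Steiner forest problems, and both have a 2-approximation, due to
Jain~\cite{Jain01}. Our concern is with finding optimal solutions.

\paragraph{Few terminals and few faces}
There are two classical exact algorithms for the Steiner tree problem. That of
Dreyfus and Wagner~\cite{DW71} takes $3^tn^{O(1)}$ time. That of Erickson,
Monma and Veinott~\cite{EMV87} takes $n^{O(h)}$ time when $G$ is planar and
the terminals, however many, lie on $h$ faces; see also
Provan~\cite{Provan88} and Bern~\cite{Bern90}. Kisfaludi-Bak, Nederlof and van
Leeuwen~\cite{KNL20} improved this bound to $2^{O(h)}n^{O(\sqrt h)}$ and showed
that, under the Exponential Time Hypothesis, the exponent of $n$ cannot be
$o(\sqrt h)$. Pandey and van Leeuwen~\cite{PL22} showed that planar multiway
cut is also tractable for fixed $h$.

\paragraph{Higher connectivity}
Much less is known once requirements exceed one. Borradaile and
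Klein~\cite{BK16} solved the relaxed problem in $O(t^3n)$ time for terminals
on one face and requirements of the form $\min\set{r(u),r(v)}$ with
$r(\cdot)\le2$. They also gave an approximation scheme for such requirements
in arbitrary planar graphs, which Borradaile and Zheng~\cite{BZ17} extended to
$r(\cdot)\le3$. Provan and Burk~\cite{PB99} gave an exact algorithm for
augmenting a connected subgraph of a planar graph to meet requirements of at
most two. Didi Biha and Mahjoub~\cite{DM00} described the polyhedron of
solutions for series-parallel graphs and a uniform even requirement.

In general graphs, the relaxed problem with three terminals is a case of the
terminal backup problem solved by Bern\'ath, Kobayashi and
Matsuoka~\cite{BKM15}. Feldmann, Mukherjee and van Leeuwen~\cite{FML22} showed
that survivable-network design is fixed-parameter tractable in the number of
edges of the solution. That number is at least $R$, so it is not bounded in
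terms of $t$.

\bigskip

These results leave open whether the two classical tractable cases of Steiner
tree remain tractable under general requirements. We know of no earlier
polynomial-time algorithm for two faces and $R=2$, for one face and $R=3$, or
for four terminals and unbounded $R$. We show that, in the relaxed version,
both cases do remain tractable.

\subsection{Summary of new results}

Our main result extends the theorem of Erickson, Monma and Veinott. All our
algorithms are deterministic. In the first two theorems, an arithmetic
operation counts as one step.

\begin{theorem}\label{thm:faces}
  Given a planar embedded instance of relaxed survivable-network design and
  $h$ faces whose boundaries together contain all the terminals, an optimal
  solution can be found in time $(nR)^{2^{O(\sqrt h)}}$.
\end{theorem}

For fixed $h$ this is polynomial in $n$ and $R$, and the degree of the
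polynomial depends on neither $R$ nor $t$. By the lower bound
of~\cite{KNL20}, some dependence of the degree on $h$ is unavoidable under the
Exponential Time Hypothesis.

The proof shows that an optimal solution is the image of a planar graph of
treewidth $O(\sqrt h)$. This does not suffice, since Steiner forest is already
NP-hard on graphs of treewidth three~\cite{BHM11}: a small separator can
separate very many pairs, and a dynamic program cannot keep track of them all.
Our main new tool is a test of feasibility that does not follow individual
pairs. We record one minimum cut for each way of splitting each separator, and
prove that it is enough to check the cuts assembled from the recorded ones.

When there is one face, the dependence on $R$ disappears.

\begin{theorem}\label{thm:one-face}
  If all the terminals of a planar embedded instance lie on one face, an
  optimal solution to the relaxed problem can be found in time
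  $O(t^4n+t^3n\log n)$, whatever the requirements.
\end{theorem}

The proof gives a formula for the optimum. It follows that, for one face, the
standard linear relaxation has a half-integral optimal solution, and an
integral one if the requirements are even. Finally, we extend the theorem of
Dreyfus and Wagner. This result does not use planarity.

\begin{theorem}\label{thm:terminals}
  Relaxed survivable-network design can be solved in time $2^{O(t^3)}L^{O(1)}$,
  where $L$ is the length of the input with all numbers written in binary.
\end{theorem}

\subsection{Organization}

Section~\ref{sec:basics} collects notation and known results.
Section~\ref{sec:one-face} proves Theorem~\ref{thm:one-face} and is independent
of what follows it. In Section~\ref{sec:structure} we prove a Structure Theorem
that represents an optimal solution as a union of trees. We use it to prove
Theorem~\ref{thm:terminals} in Section~\ref{sec:terminals}, and
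Theorem~\ref{thm:faces}, by dynamic programming, in Section~\ref{sec:dp}.

\section{Basics}\label{sec:basics}

We assume that $G$ is simple and connected, that costs are rational, and that
$t\ge2$ and $R\ge1$. We write $\dist(u,v)$ for the cost of a cheapest
$u$-to-$v$ path in $G$, and $\smt(A)$ for the cost of a cheapest tree of $G$
containing the vertex set $A$. The set of edges with exactly one end in $S$ is
$\delta(S)$. A solution is a vector $x\in\mathbb Z_{\ge0}^E$ of multiplicities,
and $\opt$ is the least cost of a feasible one. No multiplicity need exceed
$R$.

\subsection{Cut basics}

For $A\subseteq Q$, let
\[ f(A)=\max\set{r(u,v)\ :\ u\in A,\ v\in Q-A}, \]
where the maximum of the empty set is zero. This function is {\em proper}:
$f(\emptyset)=0$, $f(A)=f(Q-A)$, and $f(A\cup B)\le\max\set{f(A),f(B)}$ for
disjoint $A$ and $B$. For any nonnegative proper function $f'$, a set
$S\subseteq V$ is {\em violated} if $x(\delta(S))<f'(S\cap Q)$, and $x$ {\em
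satisfies} $f'$ if no set is violated. By Menger's theorem, $x$ is feasible iff
it satisfies $f$.

\begin{lemma}\label{lem:bond}
  If $x$ does not satisfy a proper function $f'$, then there is a violated set
  $S$ such that $S$ and $V-S$ both induce connected subgraphs of $G$.
\end{lemma}

\begin{proof}
  Let $S_0$ be violated. Some component $S_1$ of $G[S_0]$ has $f'(S_1\cap Q)\ge
  f'(S_0\cap Q)$. Since $\delta(S_1)\subseteq\delta(S_0)$, the set $S_1$ is
  violated, and so is $V-S_1$. By the same argument, some component $S$ of
  $G-S_1$ is violated. Every other component of $G-S_1$ is adjacent to $S_1$,
  so $V-S$ is connected.
\end{proof}

Paths are {\em element-disjoint} if they share no edge and no non-terminal. The
{\em element-connectivity} of two terminals is the largest number of
element-disjoint paths between them. We will use the following.

\begin{theorem}[Chekuri and Korula~\cite{CK14}]\label{thm:reduction}
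  In any graph with a set of terminals, let $e$ be an edge whose ends are both
  non-terminals. Then at least one of deleting $e$ and contracting $e$
  preserves the element-connectivity of every pair of terminals.
\end{theorem}

\subsection{Planarity basics}

We draw planar graphs on the sphere. Given faces covering the terminals, assign
each terminal to one face that contains it, and discard the faces that receive
none. This partitions $Q$ into sets $Q_1,\ldots,Q_h$. In the closure of the
$j$th face, fix a closed disk $\Delta_j$ that meets the drawing of $G$ exactly
in $Q_j$, with $Q_j$ on its boundary. The disks are pairwise disjoint. Order
each $Q_j$ by going once around $\Delta_j$. An {\em interval} is a nonempty set
of consecutive terminals in one of these linear orders. The next lemma is a
standard consequence of the Jordan curve theorem.

\begin{lemma}[Crossing]\label{lem:crossing}
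  Let $H$ be a graph drawn without crossings outside the interior of a disk,
  and let $v_1,v_2,v_3,v_4$ be distinct vertices lying in this order on the
  boundary of the disk. Then every $v_1$-to-$v_3$ path in $H$ meets every
  $v_2$-to-$v_4$ path.
\end{lemma}

We also need the radius-three case of a known bound on treewidth.

\begin{theorem}[Demaine, Fomin, Hajiaghayi and Thilikos~\cite{DFHT05}]
\label{thm:center}
  If a planar graph has $h$ vertices such that every vertex is within three
  edges of one of them, then its treewidth is $O(\sqrt h)$.
\end{theorem}

\section{An exact algorithm for terminals on one face}\label{sec:one-face}

In this section $h=1$, and the terminals in order are $q_1,\ldots,q_t$. We read
the multiplicities as lengths in the planar dual. The requirements then become
lower bounds on distances, and these bounds form an ultrametric. This lets us
slice a solution into layers that can be optimized independently. Slicing by
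distance is a familiar device for multiflows and 0-extensions (see, for
example,~\cite{Karzanov98}). Here the slices must also account for the parity
of the requirements.

\subsection{Requirements as dual distances}

Put a new vertex $o$ inside $\Delta_1$, join it to every terminal, and call the
result $\widehat G$. Let $g_i$ be the face between the edges $oq_i$ and
$oq_{i+1}$, with indices modulo $t$. We call $g_1,\ldots,g_t$ the {\em gaps}.
They are distinct because $o$ is not a cut vertex. Let $G^*$ be the dual of
$\widehat G$ without the duals of the edges at $o$. It is connected, being the
dual of a contraction of $\widehat G$. We identify its edges with those of $G$.
For $1\le i<j\le t$, let $I(i,j)=\set{q_{i+1},\ldots,q_j}$.

\begin{lemma}\label{lem:dual}
  A vector $x\ge0$ satisfies a proper function $f'$ iff, for all $i<j$, every
  $g_i$-to-$g_j$ path $P$ in $G^*$ has $x(P)\ge f'(I(i,j))$.
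\end{lemma}

\begin{proof}
  The cuts of $\widehat G$ are the edge sets that have even degree at every
  vertex of its dual. The edges $Z=\set{oq: q\in I(i,j)}$ form a $g_i$-to-$g_j$
  path in that dual. So if $P$ is a $g_i$-to-$g_j$ path in $G^*$, then $P\cup Z$
  is the cut in $\widehat G$ of some set $S$ not containing $o$. We have $S\cap
  Q=I(i,j)$, and $\delta(S)=P$ in $G$. This proves necessity.

  Conversely, suppose $x$ does not satisfy $f'$, and take $S$ from
  Lemma~\ref{lem:bond}. Complementing if necessary, assume $q_1\notin S$. The
  set $S\cap Q$ is nonempty, so by Lemma~\ref{lem:crossing} it equals some
  $I(i,j)$. Then $\delta(S)\cup Z$ is a cut of $\widehat G$, so $\delta(S)$ has
  odd degree in $G^*$ exactly at $g_i$ and $g_j$. It therefore contains a
  $g_i$-to-$g_j$ path $P$, and $x(P)\le x(\delta(S))<f'(I(i,j))$.
\end{proof}

Define $d(g_i,g_j)=d(g_j,g_i)=f(I(i,j))$ for $i<j$, and $d(g,g)=0$. Three
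distinct gaps cut the cyclic order of $Q$ into three parts, and each part is
the complement of the union of the other two. Since $f$ is proper,
\[ d(g,g'')\le\max\set{d(g,g'),d(g',g'')}. \]
Hence, for each integer $\rho\ge0$, the relation $d\le\rho$ is an equivalence
relation on gaps. We call its classes {\em $\rho$-clusters}. The clusters for
all $\rho$ form a laminar family, so there are fewer than $2t$ distinct ones.
For a cluster $D$, let $\lo(D)$ be the largest value of $d$ within $D$. Let
$\hi(D)$ be the smallest value of $d$ between $D$ and a gap outside it, or
$\infty$ if $D$ contains every gap. Then $D$ is a $\rho$-cluster iff
$\lo(D)\le\rho<\hi(D)$.

\subsection{Slicing a solution}

Given a coloring of the gaps, a {\em separator} is a set of edges that meets
every path of $G^*$ between gaps of different colors. For each odd $\rho$ and
each $\rho$-cluster $D$, define a coloring $\chi_{\rho,D}$ as follows. The gaps
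outside $D$ are white, and each $(\rho-1)$-cluster inside $D$ has a non-white
color of its own. Let $F_{\rho,D}$ be a cheapest separator for
$\chi_{\rho,D}$. For $\rho>R$ only one color is used, and we take
$F_{\rho,D}=\emptyset$.

\begin{theorem}\label{thm:slices}
  The multiset union of the sets $F_{\rho,D}$, over all odd $\rho$ and all
  $\rho$-clusters $D$, is an optimal solution.
\end{theorem}

\begin{proof}
  Let $g,g'$ be gaps, let $m=d(g,g')$, and let $s\ge0$ be an integer. The
  number of $(2s+1)$-clusters $D$ for which $\chi_{2s+1,D}$ gives $g$ and $g'$
  different colors is
  \[ \alpha(m,s)=\begin{cases}2&\text{if } m>2s+1,\\ 1&\text{if } m=2s+1,\\
    0&\text{if } m<2s+1.\end{cases} \]
  For every integer $\ell\ge0$,
  \begin{equation}\label{eq:count}
    \sum_{s\ge\ell}\alpha(m,s)=\max\set{m-2\ell,0}.
  \end{equation}
  Taking $\ell=0$, every $g$-to-$g'$ path meets at least $d(g,g')$ of the
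  separators. By Lemma~\ref{lem:dual}, their union is feasible.

  Now let $x$ be any feasible solution, and use it as a length function on
  $G^*$. For a vertex $y$ of $G^*$, let $g(y)$ be a nearest gap, with $g(y)=y$
  if $y$ is a gap. Let $\ell(y)$ be the distance from $y$ to $g(y)$, which is
  an integer. Extend $\chi_{2s+1,D}$ to all of $G^*$: give $y$ the color of
  $g(y)$ if $\ell(y)\le s$, and color it white otherwise. The edges whose ends
  get different colors form a separator $F'_{2s+1,D}$. It suffices to show that
  each edge $e$ lies in at most $x(e)$ of these separators, for then
  \[ c(x)\ge\sum c(F'_{\rho,D})\ge\sum c(F_{\rho,D}). \]

  Let $e$ have ends $y,y'$ in $G^*$, with $\ell=\ell(y)\le\ell'=\ell(y')$, and
  let $m=d(g(y),g(y'))$. If $s<\ell$, both ends are white. If $\ell\le
  s<\ell'$, then $y'$ is white, and $y$ is non-white for exactly one $D$. If
  $s\ge\ell'$, the ends differ for $\alpha(m,s)$ choices of $D$.
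  By~\eqref{eq:count}, the number of separators containing $e$ is
  \[ \ell'-\ell+\max\set{m-2\ell',0}=\max\set{m-\ell-\ell',\ \ell'-\ell}. \]
  The first term is at most $x(e)$, because Lemma~\ref{lem:dual} gives
  $m\le\ell+x(e)+\ell'$. The second is at most $x(e)$ by the triangle
  inequality.
\end{proof}

If $\lo(D)<\rho<\hi(D)$, then $D$ is also a $(\rho-1)$-cluster, so
$\chi_{\rho,D}$ is the two-coloring $\chi_D$ that distinguishes $D$ from the
other gaps. Thus only $O(t)$ different colorings occur.

\begin{center}
\fbox{\begin{minipage}{.9\linewidth}
  {\sc OneFace}$(G,r)$
  \begin{enumerate}\setlength{\itemsep}{0pt}
  \item Compute $d$ and the clusters.
  \item For each cluster $D$ with $\lo(D)$ odd, buy one copy of a cheapest
    separator for $\chi_{\lo(D),D}$.
  \item For each cluster $D$ with $\hi(D)<\infty$, buy as many copies of a
    cheapest separator for $\chi_D$ as there are odd integers strictly between
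    $\lo(D)$ and $\hi(D)$.
  \end{enumerate}
\end{minipage}}
\end{center}

For example, if every requirement is $k$, the algorithm buys $\lfloor
k/2\rfloor$ cheapest paths from each $q_i$ to $q_{i+1}$, together with one
minimum Steiner tree if $k$ is odd. For the requirements treated by Borradaile
and Klein~\cite{BK16}, it buys the Steiner trees that their algorithm buys.

\subsection{Finding a cheapest separator}

When all the colors are different, a separator is a Steiner
tree~\cite{CW04}. In general we use the send-and-split recurrence
of~\cite{EMV87}, with vectors in place of scalar demands.

\begin{lemma}\label{lem:separator}
  A cheapest separator for any coloring can be found in $O(t^3n+t^2n\log n)$
  time.
\end{lemma}

\begin{proof}
  Represent the colors by distinct standard basis vectors. Give $q_i$ the {\em
  charge} equal to the color of $g_i$ minus the color of $g_{i-1}$. Let
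  $\nu(A)=0$ if the charges in $A$ sum to zero, and $\nu(A)=1$ otherwise. This
  function is proper, and $\nu(I(i,j))=1$ iff $g_i$ and $g_j$ have different
  colors. By Lemma~\ref{lem:dual}, $F$ is a separator iff every component of
  $(V,F)$ has total charge zero.

  For an interval $I$ and a vertex $v$, define
  \begin{align*}
    \Phi(\set q,v)&=\nu(\set q)\,\dist(q,v),\\
    \Phi(I,v)&=\min\ \big[\Phi(I_1,u)+\Phi(I_2,u)+\nu(I)\,\dist(u,v)\big]
    \qquad(|I|\ge2).
  \end{align*}
  The minimum is over vertices $u$ and partitions of $I$ into two intervals
  $I_1,I_2$. Each interval takes $O(tn)$ time plus one run of Dijkstra's
  algorithm, which gives the stated bound.

  Suppose only the terminals of $I$ keep their charges, and $v$ receives in
  addition the negative of their sum. By induction, the recurrence yields an
  edge set of cost at most $\Phi(I,v)$ all of whose components then have charge
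  zero. For $I=Q$, this set is a separator.

  It remains to show that $\Phi(Q,v)\le c(F)$ for a cheapest separator $F$,
  which we may take to be a forest. The definition gives
  \begin{equation}\label{eq:phi}
    \Phi(I,v)\le\Phi(I_1,v)+\Phi(I_2,v),\qquad
    \Phi(I,v')\le\Phi(I,v)+\nu(I)\,\dist(v,v').
  \end{equation}
  Call an interval $J$ {\em closed} if it is a union of terminal sets of
  components of $(V,F)$. Then $\nu(J)=0$, so $\Phi(J,v)$ does not depend on
  $v$. We show by induction on $|J|$ that it is at most the total cost of the
  components meeting $J$.

  Let $K$ be the component containing the first terminal of $J$, and let
  $a_1,\ldots,a_k$ be its terminals in order. Cut $J$ into intervals
  $J_1,\ldots,J_k$, where $J_i$ starts at $a_i$. By Lemma~\ref{lem:crossing},
  each $J_i-\set{a_i}$ is closed or empty. By induction and~\eqref{eq:phi},
  $\Phi(J_i,a_i)$ is at most the cost of the components meeting
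  $J_i-\set{a_i}$.

  Root $K$ at $a_1$, and consider a vertex $v$ whose subtree contains a
  terminal. By Lemma~\ref{lem:crossing}, the terminals in this subtree are
  consecutive among $a_1,\ldots,a_k$. The union of the corresponding $J_i$ is
  therefore an interval $I_v$. Applying~\eqref{eq:phi} from the leaves upward,
  $\Phi(I_v,v)$ is at most the cost of the subtree plus the sum of the
  corresponding $\Phi(J_i,a_i)$. At $v=a_1$ this is the required bound.
\end{proof}

Theorem~\ref{thm:one-face} follows: Step~1 takes $O(t^4)$ time, and the other
steps apply Lemma~\ref{lem:separator} $O(t)$ times.

\begin{corollary}
  If the terminals lie on one face, the linear program that minimizes $c(x)$
  over real vectors $x\ge0$ satisfying $f$ has a half-integral optimal
  solution. It has an integral one if all requirements are even.
\end{corollary}

\begin{proof}
  Let $\sigma_D$ be the cost of a cheapest separator for $\chi_D$. Let
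  $\Lambda=\frac12\sum_D(\hi(D)-\lo(D))\sigma_D$, summing over clusters with
  $\hi(D)<\infty$. If $k$ is a positive integer such that all the numbers
  $kr(u,v)$ are even, then the integer optimum for requirements $kr$ is
  $k\Lambda$, by Theorem~\ref{thm:slices}. A rational optimal solution of the
  linear program becomes integral when multiplied by a suitable even $k$, so it
  costs at least $\Lambda$. The cases $k=2$ and $k=1$ now give the two claims.
\end{proof}

\section{The Structure Theorem}\label{sec:structure}

The edges that an optimal solution uses may touch one another in a complicated
way. We therefore describe a solution by a separate graph that is mapped into
$G$.

\begin{definition}[Pattern]
  A {\em pattern} is a multigraph $H$ with $Q\subseteq V(H)$, together with a
  map $\pi:V(H)\to V$ that fixes every terminal. Its cost is the sum of
  $\dist(\pi(u),\pi(v))$ over its edges $uv$. It is {\em feasible} if
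  $|\delta_H(S)|\ge f(S\cap Q)$ for every $S\subseteq V(H)$.
\end{definition}

\begin{lemma}\label{lem:realize}
  Buying a cheapest $\pi(u)$-to-$\pi(v)$ path for each edge $uv$ of a feasible
  pattern gives a feasible solution of the same cost.
\end{lemma}

\begin{proof}
  For $S\subseteq V$, each edge of $\delta_H(\pi^{-1}(S))$ contributes a path
  that crosses $\delta(S)$, and $\pi^{-1}(S)\cap Q=S\cap Q$.
\end{proof}

A set $S\subseteq Q$ {\em splits} $A\subseteq Q$ if $A$ meets both $S$ and
$Q-S$. A {\em cover} is a multiset of subsets of $Q$ such that each $S\subseteq
Q$ splits at least $f(S)$ of its members. Let $N=10R^2|E|^2$.

\begin{theorem}[Structure Theorem]\label{thm:structure}
  There is a feasible pattern $H$ of cost at most $\opt$, with at most $N$
  vertices and at most $N$ edges, such that:
  \begin{enumerate}[(a)]
  \item No two terminals are adjacent, and $H-Q$ is a forest.
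  \item Taking, for each tree of $H-Q$, the set of terminals adjacent to it
    gives a cover.
  \item If $G$ is planar with disks $\Delta_1,\ldots,\Delta_h$, then $H$ has a
    planar drawing, with the terminals in their original positions, that meets
    each $\Delta_j$ exactly in $Q_j$.
  \end{enumerate}
\end{theorem}

Results of this kind are known. For connectivity two and three, the fact that
every cycle of a minimal vertex-connected solution contains a terminal is due
to Borradaile and Klein~\cite{BK16} and to Borradaile and Zheng~\cite{BZ17}.
Feldmann, Mukherjee and van Leeuwen~\cite{FML22} derived a decomposition into
trees for all requirements from Theorem~\ref{thm:reduction}. We follow their
argument, using grids where they use cliques so as to obtain~(c).

\subsection{Construction}

Start from an optimal solution with multiplicities at most $R$, viewed as a
multigraph $M$. Discard its isolated non-terminals.

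\begin{description}
\item[Expand] Subdivide each edge of $M$ by a {\em midpoint}. Replace each
  non-terminal $v$ of $M$, of degree $k$ say, by a $k\times k$ grid. Join the
  $k$ vertices of its top row, one each, to the $k$ midpoints that were
  adjacent to $v$. In the planar case, do this in their order around $v$. Call
  the result $M'$. All the new vertices are non-terminals. Let $\pi$ send the
  grid of $v$ to $v$, and each midpoint to one end of its edge.
\item[Reduce] Apply Theorem~\ref{thm:reduction} to $M'$ until no two
  non-terminals are adjacent, and call the result $M''$. Its non-terminals
  correspond to disjoint connected sets $Z_1,Z_2,\ldots$ of non-terminals of
  $M'$. Let $A_i$ be the set of terminals adjacent in $M''$ to the vertex
  corresponding to $Z_i$.
\item[Extract] Let $H$ be the subgraph of $M'$ consisting of the terminals, a
  spanning tree of each $Z_i$, and one edge from $Z_i$ to each terminal of
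  $A_i$.
\end{description}

\subsection{Analysis}

Grid edges cost nothing under $\pi$, and the two halves of a subdivided edge
together cost no more than that edge. Hence $M'$ and $H$ cost at most $\opt$.
The degrees in $M$ sum to at most $2R|E|$, which gives the bounds on size.
Property~(a) holds by construction. Property~(c) holds because parallel edges
and grids can be drawn close to the edges and vertices that they replace.

We claim that $M'$ has $r(u,u')$ element-disjoint paths between any terminals
$u$ and $u'$. Take that many edge-disjoint paths in $M$ and direct them from
$u$ to $u'$. At a given grid, they enter at some columns and leave at equally
many other columns. Match entering columns to leaving columns by repeatedly
pairing two of opposite kinds that are consecutive among the unmatched ones.
Any two pairs are then nested or occupy disjoint ranges of columns. Join a pair
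$i<j$ using columns $i$ and $j$ down to row $j-i+1$, and that row between them.
These routes are vertex-disjoint. We obtain an integral $u$-to-$u'$ flow of
value $r(u,u')$ in which each edge and each non-terminal carries at most one
unit. Decomposing it into paths proves the claim.

The same number of element-disjoint paths exists in $M''$, where every path
alternates between terminals and non-terminals. If $S\subseteq Q$ separates $u$
from $u'$, each of these paths visits a non-terminal whose set $A_i$ is split
by $S$, and different paths visit different ones. This proves~(b). Finally,
whenever $S\cap Q$ splits $A_i$ for a set $S\subseteq V(H)$, some edge of $H$
with an end in $Z_i$ belongs to $\delta_H(S)$. So $H$ is feasible, and
Theorem~\ref{thm:structure} is proved.

\section{An exact algorithm for few terminals}\label{sec:terminals}

Let the cost of a cover be the sum of $\smt(A)$ over its members $A$. Buying a
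minimum Steiner tree for each member gives a feasible solution. Conversely,
each tree of $H-Q$ in Theorem~\ref{thm:structure}, with its edges to the
terminals, maps to a connected subgraph of $G$ containing those terminals.
Hence the cheapest cover costs exactly $\opt$. We may ignore members with fewer
than two terminals. Call a member {\em large} if it has at least three.

\begin{lemma}\label{lem:large}
  Some cheapest cover has at most $\binom t2$ large members, counted with
  multiplicity.
\end{lemma}

\begin{proof}
  Take a cheapest cover with as few large members as possible. For each large
  member $A$, double and shortcut its Steiner tree. This gives a cycle $C_A$
  with vertex set $A$ in the complete graph on $Q$, whose length under $\dist$
  is at most $2\smt(A)$.

  If there are more than $\binom t2$ of these cycles, their incidence vectors
  are linearly dependent modulo two. Then, for some nonempty collection
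  $\mathcal B$ of large members, each pair $uv$ lies in an even number
  $2m_{uv}$ of the cycles of $\mathcal B$. Replace $\mathcal B$ by $m_{uv}$
  copies of $\set{u,v}$, for every pair. The cost does not increase. If $S$
  splits $A$, it splits at least two edges of $C_A$, so the result is still a
  cover. It has fewer large members, a contradiction.
\end{proof}

We can now prove Theorem~\ref{thm:terminals}. Compute $\smt(A)$ for all
$A\subseteq Q$ by the algorithm of~\cite{DW71}. Try each of the $2^{O(t^3)}$
multisets of at most $\binom t2$ large members. For each, the cheapest way to
complete it to a cover using pairs is an integer program with $\binom t2$
variables, each between $0$ and $R$, and one constraint for each $S\subseteq
Q$. An integer program with $k$ variables can be solved in time $k^{O(k)}$
times a polynomial in its length~\cite{Kannan87}. The cheapest of the resulting
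covers gives an optimal solution within the stated time.

\section{Dynamic program}\label{sec:dp}

We now prove Theorem~\ref{thm:faces}. We define a {\em certificate}, which is a
tree decomposition of a pattern, annotated with minimum cuts and subject only
to local conditions. We show that every certificate describes a feasible
pattern, and that the pattern of Theorem~\ref{thm:structure} has a certificate.
The dynamic program finds a cheapest certificate.

\subsection{The tree decomposition}

The next lemma adapts an argument of Kisfaludi-Bak, Nederlof and van
Leeuwen~\cite{KNL20}, who add the terminal faces to a Steiner tree and bound
the treewidth of the union.

\begin{lemma}\label{lem:width}
  The pattern $H$ of Theorem~\ref{thm:structure} can be extended by {\em
  artificial} edges to a connected graph $H^+$ of treewidth $O(\sqrt h)$, drawn
  without crossings outside the interiors of the disks, in which consecutive
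  terminals of each $Q_j$ are adjacent.
\end{lemma}

\begin{proof}
  Join consecutive terminals of $Q_j$ along the boundary of $\Delta_j$. While
  the graph is disconnected, some region of the complement of the drawing and
  the disks is incident to two components; add an edge between them through
  that region. Edges of this second kind lie on no cycle, so every cycle of
  $H^+$ contains a terminal. Hence every face of $H^+$ has a terminal on its
  boundary.

  Put a new vertex in each face and join it to all the vertices of that face.
  The vertex placed in the face containing the interior of $\Delta_j$ is
  adjacent to all of $Q_j$. From these at most $h$ vertices, we reach every
  terminal in one step, every new vertex in two, and every vertex in three.
  Theorem~\ref{thm:center} now applies.
\end{proof}

Thus, for a number $w=O(\sqrt h)$ that depends only on $h$, the graph $H^+$ has
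a tree decomposition with bags of size at most $w$, every one of which contains
one fixed terminal. By duplicating nodes, we may assume that the tree has
maximum degree three and $O(N)$ nodes, and that each edge of $H^+$ is assigned
to a node of its own whose bag contains both its ends.

Let $p=h+w+2hw$, and let $\cS$ be the family of sets of terminals that are
unions of at most $p$ intervals. Then $|\cS|\le(t+1)^{2p}$.

\subsection{Certificates}

A {\em name} is a terminal $q$ or a pair $(v,i)$ with $v\in V$ and $1\le i\le
N$. Its location is $\pi(q)=q$ or $\pi(v,i)=v$. We view each edge of a tree as
two opposite {\em arcs}, $a$ and $\bar a$. Deleting the edge leaves the nodes
{\em behind} $a$, on the side of its tail, and the nodes {\em ahead} of $a$. We
write $\In(z)$ for the set of arcs entering node $z$.

A {\em certificate} is a tree $\cT$ of maximum degree at most three with the
following data.
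\begin{itemize}
\item Each node $z$ has a {\em bag} $W_z$ of at most $w$ names, and a set $E_z$
  that is empty or consists of one edge between two names of $W_z$.
\item Each arc $a$ has a {\em boundary} $B_a=B_{\bar a}$ contained in the bags
  at both its ends, and a set $X_a\in\cS$.
\item For each arc $a$ and each $\beta\subseteq B_a$, there is a {\em value}
  $\val_a(\beta)\in\set{0,\ldots,N}$ and a {\em trace} $\tr_a(\beta)\in\cS$.
\end{itemize}
The set $X_a$ will be the set of terminals behind $a$. The value and the trace
will be the size and the terminal set of one minimum cut, in the part of the
pattern behind $a$, that separates $\beta$ from $B_a-\beta$. Recording such
values is standard (see~\cite{HKNR98}); the traces are what allow us to handle
pairwise requirements.

For $J\subseteq\In(z)$ and $\gamma\subseteq W_z$, define
\begin{align*}
  X_z(J)&=(W_z\cap Q)\cup\bigcup_{b\in J}X_b,\\
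  \val_z(J,\gamma)&=|\delta(\gamma)\cap E_z|+\sum_{b\in J}\val_b(\gamma\cap B_b),\\
  \tr_z(J,\gamma)&=(\gamma\cap Q)\cup\bigcup_{b\in J}\tr_b(\gamma\cap B_b).
\end{align*}
For an arc $a$ leaving $z$, let $J_a=\In(z)-\set{\bar a}$. A certificate must
satisfy three conditions at every node $z$.
\begin{description}
\item[Terminals] $X_z(\In(z))=Q$. For each arc $a$ leaving $z$, we have
  $X_a=X_z(J_a)$ and $X_a\cap X_{\bar a}\subseteq B_a$.
\item[Minimality] For each arc $a$ leaving $z$ and each $\beta\subseteq B_a$,
  there is a set $\gamma\subseteq W_z$ that minimizes $\val_z(J_a,\gamma)$
  subject to $\gamma\cap B_a=\beta$, and for which
  \[ \val_a(\beta)=\val_z(J_a,\gamma)\quad\text{and}\quad
     \tr_a(\beta)=\tr_z(J_a,\gamma). \]
\item[Requirements] For each $\gamma\subseteq W_z$, we have
  $\val_z(\In(z),\gamma)\ge f\big(\tr_z(\In(z),\gamma)\big)$.
\end{description}

\paragraph{The pattern of a certificate}
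Take the disjoint union of the graphs $(W_z,E_z)$. For each arc $a$ and each
name in $B_a$, identify the copies of that name at the two ends of $a$. By the
terminals condition and induction, $X_a$ is the set of terminals named behind
$a$. So every terminal is named somewhere, and a terminal named on both sides
of $a$ lies in $B_a$. Each terminal therefore becomes exactly one vertex, and
the resulting multigraph, with the map $\pi$, is a pattern. The {\em cost} of
the certificate is the cost of this pattern.

Let $V_a$ and $E_a$ be the vertices and edges that come from nodes behind $a$.
Then $V_a\cap V_{\bar a}=B_a$, and $E_a$ and $E_{\bar a}$ partition the edges.

\subsection{Certificates describe feasible patterns}

Fix a certificate. For each arc $a$ and each $\beta\subseteq B_a$, take a set
$\gamma$ given by the minimality condition and define, by induction on the
number of nodes behind $a$,
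\[ S_a(\beta)=\gamma\cup\bigcup_{b\in J_a}S_b(\gamma\cap B_b). \]

\begin{lemma}\label{lem:recorded}
  Among the sets $S\subseteq V_a$ with $S\cap B_a=\beta$, the set $S_a(\beta)$
  minimizes $|\delta(S)\cap E_a|$. The minimum is $\val_a(\beta)$, and
  $S_a(\beta)\cap Q=\tr_a(\beta)$.
\end{lemma}

\begin{proof}
  Let $z$ be the tail of $a$. For $b\in J_a$, the set $V_b$ meets $W_z$ and the
  other such sets only within $B_b$. So, by induction, $S_a(\beta)$ meets $W_z$
  in $\gamma$, cuts $\val_z(J_a,\gamma)$ edges of $E_a$, and has terminal set
  $\tr_z(J_a,\gamma)$. Also by induction, any competing set $S$ cuts at least
  $\val_z(J_a,S\cap W_z)\ge\val_a(\beta)$ edges of $E_a$.
\end{proof}

For a set $S$ of vertices of the pattern, let
\[ S^a=(S-V_a)\cup S_a(S\cap B_a). \]
This replaces the part of $S$ behind $a$ by the recorded minimum cut. The sets
$S$ and $S^a$ agree on $V_{\bar a}$, and $|\delta(S^a)|\le|\delta(S)|$ by
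Lemma~\ref{lem:recorded}. We say that $S$ is {\em canonical on $a$} if $S^a=S$,
and that $S$ is {\em violated} if $|\delta(S)|<f(S\cap Q)$. Replacing one side
of a violated set may move terminals and so destroy the violation. However,
this cannot happen for all three ways of replacing sides.

\begin{lemma}[Exchange]\label{lem:exchange}
  If $S$ is violated and $a$ is any arc, then at least one of $S^a$, $S^{\bar
  a}$ and $(S^a)^{\bar a}$ is violated.
\end{lemma}

\begin{proof}
  There are terminals $u,u'$ separated by $S$ with $r(u,u')>|\delta(S)|$. None
  of the three sets has a larger cut than $S$, so it suffices to show that one
  of them separates $u$ from $u'$.

  Neither replacement changes $S\cap B_a$, and the two act on disjoint sets of
  vertices. Hence each vertex belongs to an even number of the four sets $S$,
  $S^a$, $S^{\bar a}$, $(S^a)^{\bar a}$. It follows that an even number of these
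  sets contain exactly one of $u$ and $u'$. Since $S$ is one such set, there is
  another.
\end{proof}

\begin{theorem}\label{thm:sound}
  The pattern of every certificate is feasible.
\end{theorem}

\begin{proof}
  Suppose $S$ is canonical on every arc entering a node $z$, and let
  $\gamma=S\cap W_z$. By Lemma~\ref{lem:recorded},
  $|\delta(S)|=\val_z(\In(z),\gamma)$ and $S\cap Q=\tr_z(\In(z),\gamma)$. By the
  requirements condition, such a set is not violated. This proves the theorem
  when $\cT$ has one node.

  Otherwise, assume for a contradiction that some set is violated. By
  Lemma~\ref{lem:exchange}, there is an arc on which some violated set is
  canonical. Choose such an arc $a$ with as few nodes ahead of it as possible,
  and let $z$ be its head. Among the violated sets canonical on $a$, choose $S$
  to be canonical on as many arcs of $\In(z)$ as possible. By the first
  paragraph, $S$ is not canonical on some $b\in\In(z)$, and $b\ne a$. Apply
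  Lemma~\ref{lem:exchange} to $S$ and $b$. There are two cases.
  \begin{description}
  \item[$S^b$ is violated:] This set is canonical on $b$. It agrees with $S$ on
    $V_{\bar b}$, which contains $V_{b'}$ for every other $b'\in\In(z)$. So it
    is also canonical on every arc of $\In(z)$ on which $S$ is. This
    contradicts the choice of $S$.
  \item[$S^{\bar b}$ or $(S^b)^{\bar b}$ is violated:] Both sets are canonical
    on $\bar b$. The nodes ahead of $\bar b$ are all ahead of $a$, and they do
    not include $z$. This contradicts the choice of $a$.\qedhere
  \end{description}
\end{proof}

\subsection{An optimal certificate}

Theorem~\ref{thm:sound} makes no use of planarity. We need planarity to show
that the traces can be taken from the small family $\cS$.

\begin{theorem}\label{thm:complete}
  There is a certificate with $O(N)$ nodes and cost at most $\opt$.
\end{theorem}

\begin{proof}
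  Use the tree decomposition of $H^+$ described after Lemma~\ref{lem:width}.
  Name the $i$th non-terminal $v$ of $H$ by $(\pi(v),i)$. Let $E_z$ contain the
  edge assigned to $z$ if there is one and it is not artificial. Let $B_a$ be
  the intersection of the bags at the ends of $a$. With these choices, the
  pattern is $H$. Let $X_a=V_a\cap Q$; the terminals condition then holds.

  \medskip\noindent{\em Choice of cuts.}
  Let $H^+_a$ be the graph on $V_a$ formed by all the edges, artificial or not,
  assigned to nodes behind $a$. It contains every edge of $H^+$ with an end in
  $V_a-B_a$. Since $H^+$ is connected and $B_a$ is nonempty, every component of
  $H^+_a$ meets $B_a$.

  Number the edges of $H^+$ from one. Give the $i$th edge weight $2^{-i}$ if it
  is artificial, and $1+2^{-i}$ if not. For $\beta\subseteq B_a$, let
  $S_a(\beta)$ be the set $S\subseteq V_a$ with $S\cap B_a=\beta$ whose cut in
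  $H^+_a$ has least weight. This set is unique: different edge sets have
  different weights, and $S$ is determined by its cut and $\beta$ because every
  component meets $B_a$. The terms $2^{-i}$ sum to less than one, so
  $S_a(\beta)$ also cuts as few edges of $E_a$ as possible. Let $\val_a(\beta)$
  be that number, and let $\tr_a(\beta)=S_a(\beta)\cap Q$.

  \medskip\noindent{\em The local conditions.}
  For any $J\subseteq\In(z)$ and $\gamma\subseteq W_z$, the set
  $\gamma\cup\bigcup_{b\in J}S_b(\gamma\cap B_b)$ has terminal set
  $\tr_z(J,\gamma)$, and it cuts $\val_z(J,\gamma)$ edges of
  $E_z\cup\bigcup_{b\in J}E_b$. For $J=\In(z)$, the requirements condition
  follows from the feasibility of $H$. For $J=J_a$, we get
  $\val_z(J_a,\gamma)\ge\val_a(\beta)$ whenever $\gamma\cap B_a=\beta$. Now take
  $\gamma=S_a(\beta)\cap W_z$. For each $b\in J_a$, the restriction of
  $S_a(\beta)$ to $V_b$ has least weight for its intersection with $B_b$. By
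  uniqueness it equals $S_b(\gamma\cap B_b)$. So this $\gamma$ satisfies the
  minimality condition.

  \medskip\noindent{\em The number of intervals.}
  Suppose $q\in X_a$, and the predecessor of $q$ in its set $Q_j$ is not in
  $X_a$. The artificial edge between them is assigned to a node ahead of $a$,
  so $q\in B_a$. Thus each maximal interval of $X_a$ starts at the first
  terminal of some $Q_j$ or at a vertex of $B_a$. There are at most $h+w$ of
  these, so $X_a\in\cS$.

  Now delete from $H^+_a$ the cut of $S_a(\beta)$, and call the resulting
  components {\em pieces}. Every piece meets $B_a$. Indeed, a piece that does
  not is not a component of $H^+_a$, so some edge leaves it. Moving this piece
  to the other side of the cut would remove the leaving edges from the cut and
  add none, reducing the weight. Hence there are at most $w$ pieces.

  List the terminals of $X_a\cap Q_j$ in order, and label each by its piece.
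  The pieces are disjoint and connected, so by Lemma~\ref{lem:crossing} the
  labels contain no subsequence $K,K',K,K'$ with $K\ne K'$. By the standard
  bound for Davenport--Schinzel sequences of order two, the label changes at
  most $2w-2$ times. The set $S_a(\beta)$ is a union of pieces, so each maximal
  interval of $\tr_a(\beta)$ starts where a maximal interval of $X_a$ starts or
  where a label changes. There are at most $h+w+2hw=p$ such places, so
  $\tr_a(\beta)\in\cS$.
\end{proof}

\subsection{The filling procedure and running time}

Root the tree of a certificate at any node. The {\em label} of a tree edge
consists of its boundary, together with the sets $X$, the values and the traces
of its upward and downward arcs. Since $N=O(n^2R^2)$, $w=O(\sqrt h)$ and
$p=O(h^{3/2})$, the number of possible labels is at most
\[ (t+nN+1)^w\cdot|\cS|^2\cdot\big((N+1)|\cS|\big)^{2^{w+1}}
   =(nR)^{2^{O(\sqrt h)}}. \]
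The three conditions at a node involve only its bag, its edge, and the labels
of its incident tree edges.

For a label $\lambda$ and a number $k$, consider rooted trees with $k$ nodes
and one extra edge, labeled $\lambda$, above the root, carrying data that
satisfy the three conditions at all $k$ nodes. Let $DP[\lambda,k]$ be the least
total cost of the edges $E_z$ in such a tree. We fill the table in increasing
order of $k$, up to the bound of Theorem~\ref{thm:complete}. To compute an
entry, try every bag and edge for the root, and every choice of labels and
sizes for at most two children, with the sizes summing to $k-1$. Discard the
choices in which a boundary is not contained in the bag or a condition fails at
the root. Among the rest, minimize the cost of the root's edge plus the entries
for the children.

One more step of the same kind, with up to three children and no edge above
the root, gives a cheapest certificate with at most the allowed number of
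nodes. The total time is polynomial in $N$ and the number of labels, so it is
$(nR)^{2^{O(\sqrt h)}}$.

By Theorem~\ref{thm:complete}, the certificate found costs at most $\opt$. By
Theorem~\ref{thm:sound}, its pattern is feasible. Lemma~\ref{lem:realize} turns
this pattern into an optimal solution in $G$, which proves
Theorem~\ref{thm:faces}.

\paragraph{Comments}
For $h\ge2$, our running time is polynomial in $R$ but not in $\log R$. We do
not know whether requirements written in binary can be handled in polynomial
time for two faces. The exponent $2^{O(\sqrt h)}$ is also far from the lower
bound of order $\sqrt h$ inherited from Steiner tree. Finally, all three
algorithms buy overlapping paths and trees separately, so they do not apply to
the strict version.

\end{document}
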